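\documentclass[11pt]{article}
\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\ElDiag}{\textnormal{ElDiag}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\SSy}{\textnormal{SSy}}
\newcommand{\Sat}{\textnormal{Sat}}
\newcommand{\Sel}{\textnormal{Sel}}
\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\tp}{\textnormal{tp}}
\newcommand{\lh}{\textnormal{lh}}
\newcommand{\dom}{\textnormal{dom}}
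\newcommand{\val}{\textnormal{val}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\qcr}[1]{\ulcorner #1 \urcorner}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\set}[2]{\lbrace #1 \mid #2 \rbrace}

\title{Full satisfaction classes, universality, and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a countable recursively saturated model of Peano Arithmetic. Wcisło asked whether, for every finite conservative extension $P$ of the compositional truth theory $\CT^-$, every subset of $M$ is definable in some expansion of $M$ to a model of $P$. We show that this fails in general, and that it holds (without parameters) exactly when $P+\Th(M)$ has a model which is pointwise definable by formulae of bounded complexity. Every set of standard numbers, and every $\Aut(M)$-invariant set, can be so defined for any $P$ consistent with $\Th(M)$. We then determine the automorphism groups of regular full satisfaction classes on $M$: up to topological isomorphism, they are precisely the closed subgroups of $\Aut(\QQ,<)$. Finally, such a class is preserved by all automorphisms of a recursively saturated expansion of $M$ only if it is first-order definable in that expansion.
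\end{abstract}

\section{Introduction}

A full satisfaction class on a model of Peano Arithmetic ($\PA$) evaluates all formulae of the model, including the nonstandard ones, in accordance with Tarski's clauses. By theorems of Kotlarski, Krajewski, and Lachlan \cite{kkl,lachlan}, a countable nonstandard model carries such a class if and only if it is recursively saturated. The class is then far from unique, and one would like to know what the resulting expansions can look like.

For partial inductive classes, this was investigated by Kossak \cite{kossak}. For full classes, Wcisło \cite{wcislo} proved two theorems which point in opposite directions. First, every subset of a countable recursively saturated model $M$ is definable from some full satisfaction class, so the expansion can be rigid. Second, no regular full satisfaction class is preserved by all automorphisms of $M$. The first proof encodes a set in the failures of one particular truth principle. Abdul-Quader and Łełyk \cite{aql} later described the sets which arise from several other failures of this kind. Wcisło conjectured that the choice of the principle does not matter, and he made this precise as follows. Let $P$ be a finite extension of the compositional truth theory $\CT^-$ which is conservative over $\PA$. Is every subset of $M$ definable in some expansion of $M$ to a model of $P$?

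In this article, we settle this question for every $P$. The conjecture is true for all sets of standard numbers and all $\Aut(M)$-invariant sets, and conservativity plays no role in this (Theorem~\ref{th_reals}). For arbitrary sets it is false, because a conservative axiom can force a truth predicate to have many automorphisms (Theorem~\ref{th_counterexample}). The dividing line depends only on $P$ and the theory of $M$. All subsets of $M$ can be defined without parameters if and only if $P+\Th(M)$ has a model whose elements are all defined by formulae of bounded complexity (Theorem~\ref{th_criterion}).

We also find out what lies between the two extremes considered in \cite{wcislo}. On each countable recursively saturated model, every closed subgroup of $\Aut(\QQ,<)$ occurs as the automorphism group of a full satisfaction class, and no other group does (Theorem~\ref{th_groups}). On the other hand, a regular full satisfaction class which respects the types of \emph{any} recursively saturated expansion is first-order definable in that expansion (Theorem~\ref{th_automatic}). Wcisło's second theorem is the case of the trivial expansion, combined with Tarski's theorem. It also follows that the symmetries of a partial inductive class need not preserve any full class.

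Let us indicate the ideas we borrow. The fixed point in Section~\ref{sec_universal} descends from Guaspari's partially conservative sentences \cite{guaspari} and Woodin's universal algorithm \cite{woodin}, which Hamkins \cite{hamkins} used to obtain pointwise definable end extensions. Defining the standard cut in models of theories of bounded complexity goes back to McAloon \cite{mcaloon}; see also \cite{visser}. In our setting the universe is fixed in advance and no induction is available for the new predicate. Theorem~\ref{th_automatic} uses Grilliot's observation \cite{grilliot} that a discontinuity computes the Turing jump. Theorem~\ref{th_groups} is a counterpart of Schmerl's theorem \cite{schmerl} on automorphism groups of models of $\PA$, and it relies on the same structural Ramsey theory. The counterexample uses an equivariant version of the Enayat--Visser construction \cite{ev}.

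\section{Preliminaries}

\subsection{Arithmetic}

We refer to \cite{kaye,ks} for the background on models of $\PA$. We write $\lh(s)$ for the length of a coded sequence, $(s)_i$ for its entries, $\num{x}$ for the numeral of $x$, and $i\in x$ if the $i$-th binary digit of $x$ is $1$. An \df{$M$-finite} set is one coded by an element of $M$. If $M\preceq N$ and $F$ is $M$-finite, then $F^N$ is the set with the same code in $N$. By $\Aut(N/M)$ we denote the pointwise stabiliser of $M$. Automorphism groups carry the topology of pointwise convergence.

The standard system $\SSy(M)$ of a nonstandard model is closed under joins and Turing reducibility, and it contains a completion of each consistent theory which belongs to it. We will use the following classical facts.

\begin{theorem}[see \cite{kaye}, Chapter 15]\label{th_saturation}
Let $\MM$ be a recursively saturated expansion of $M\models\PA$ to a finite language.
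\begin{enumerate}
\item The type of every tuple belongs to $\SSy(M)$. Every finitely satisfiable type over finitely many parameters which belongs to $\SSy(M)$ is realised in $\MM$.
\item The pairs of tuples with equal types form a back-and-forth system. If $\MM$ is countable, such tuples are conjugate under $\Aut(\MM)$.
\item Two countable recursively saturated models of $\PA$ with the same theory and the same standard system are isomorphic.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ehrenfeucht \cite{ehrenfeucht}]\label{th_ehrenfeucht}
If $a,b\in M\models\PA$ have the same type and $b$ is definable from $a$, then $a=b$.
\end{theorem}

\begin{theorem}[Kotlarski, Schmerl; see \cite{ks}, Chapter 1]\label{th_cofinal}
Let $K\preceq N$ be a cofinal extension of models of $\PA$ and let $(K,S)$ satisfy full induction. Then there is a unique $S^N\subseteq N$ with $(K,S)\preceq(N,S^N)$.
\end{theorem}

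By an \df{ordered structure} we mean a linear order with three additional binary relations. We state the structural Ramsey theorem in the form obtained by applying it once for each quantifier-free type.

\begin{theorem}[Abramson--Harrington \cite{ah}, Ne\v{s}et\v{r}il--R\"odl \cite{nr}]\label{th_ramsey}
For every finite ordered structure $B$ and all $k,m\in\omega$, there is a finite ordered structure $C$ with the following property. For every colouring of $C^k$ with $m$ colours, $C$ contains a copy of $B$ on which the colour of a tuple depends only on its quantifier-free type.
\end{theorem}

\subsection{Satisfaction classes}

We follow the conventions of \cite{wcislo}.

\begin{definition}
The theory $\CT^-$ extends $\PA$ with a predicate $T$, without new induction axioms. It states that $T$ holds only of arithmetical sentences and that:
\begin{itemize}
\item An equation of closed terms is true iff the terms have equal values.
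\item $T$ commutes with $\neg$, $\wedge$, and $\vee$.
\item $T(\exists v\phi)\equiv\exists x\,T(\phi(\num{x}))$ and $T(\forall v\phi)\equiv\forall x\,T(\phi(\num{x}))$.
\item Truth values are preserved when closed terms are simultaneously replaced with closed terms of the same values (regularity).
\end{itemize}
If $(M,T)\models\CT^-$, we call $T$ a \df{truth class} on $M$. A \df{finite extension} of $\CT^-$ is obtained by adding finitely many axioms in the same language.
\end{definition}

Truth classes and regular full satisfaction classes are interdefinable without parameters: an assignment satisfies a formula iff the corresponding numerical instance is true \cite{wcislo}. We will work with truth classes throughout. By external induction, a truth class evaluates in the expected way any formula built from (possibly nonstandard) formulae by standardly many connectives and quantifiers. In particular, it is correct on the instances of standard formulae.

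\begin{theorem}[Lachlan \cite{lachlan}]\label{th_lachlan}
A nonstandard model of $\PA$ with a truth class is recursively saturated.
\end{theorem}

The \df{depth} of a formula counts nested connectives and quantifiers, so atomic formulae have depth $0$. A \df{partial truth class of depth $c$} is a set $S$ of sentences of depth at most $c$ which obeys the above axioms for such sentences. It is \df{inductive} if $(M,S)$ satisfies full induction. For standard $c$, there is a definable one. Hence, by compactness and chronic resplendence (\cite{kaye}, Chapter 15), every countable recursively saturated $M$ has an inductive partial truth class $S$ of nonstandard depth such that $(M,S)$ is recursively saturated.

\section{Universal Sequence Lemma}\label{sec_universal}

In this section, we show how to encode information in a truth class without knowing which axioms it has to obey.

We measure the complexity of formulae in the language of $\CT^-$ as follows. The $\Sigma_0$ (or $\Pi_0$) formulae are the Boolean combinations of atomic formulae and \emph{arbitrary} arithmetical formulae. The classes $\Sigma_n$ and $\Pi_n$ are obtained from them by $n$ alternating blocks of quantifiers. Thus the axioms of any finite extension of $\CT^-$ are $\Pi_{n+1}$ for all large $n$.

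Provably in $\CT^-$, a $\Sigma_0$ formula $\phi(\bar x)$ is equivalent to $T(g(\qcr{\phi},\tuple{\bar x}))$ for a single arithmetically definable function $g$. This function substitutes numerals in the arithmetical parts of $\phi$. It replaces each $T(t)$ with the value of $t$ if that value is a sentence, and with $0\neq0$ otherwise. Contracting quantifiers, we obtain for each $n\geq1$ a $\Sigma_n$ formula $\Sat_n$ such that
\[
\CT^-\vdash\forall\bar x\ \bigl(\Sat_n(\qcr{\sigma},\tuple{\bar x})\equiv\sigma(\bar x)\bigr)\qquad\text{for all }\sigma\in\Sigma_n.
\]

\begin{definition}
A $\Sigma_n$ formula $\Sel(z,u,x)$ is a \df{$\Sigma_n$-selector} in a model if for all $z,u$ there is at most one $x$ with $\Sel(z,u,x)$, and
\[
\exists x\,\Sat_n(z,\tuple{u,x})\rightarrow\exists x\,\bigl(\Sel(z,u,x)\wedge\Sat_n(z,\tuple{u,x})\bigr).
\]
This is expressed by a single $\Pi_{n+1}$ sentence.
\end{definition}

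We regard every number $v$ as a triple and write $[v]$ for its first coordinate.

\begin{theorem}[Universal Sequence Lemma]\label{th_universal}
Let $Q$ be a finite extension of $\CT^-$ with $\Pi_{n+1}$ axioms, $n\geq1$. There is a formula $U(u)$ with the following property. Suppose that $M$ is countable and recursively saturated, $Q+\Th(M)$ is consistent, and $X\subseteq\omega$. Then there are an expansion $(M,T)\models Q$ and a sequence $(y_i)_{i\in\omega}$ in $M$ such that:
\begin{enumerate}
\item $U$ defines in $(M,T)$ the set of finite initial segments of $(y_i)_{i\in\omega}$.
\item $[y_{2i}]=1$ iff $i\in X$.
\end{enumerate}
Moreover, if $Q$ proves that $\Sel$ is a $\Sigma_n$-selector and $(b_i)_{i\in\omega}$ is any sequence in $M$, we can arrange that
\begin{enumerate}
\item[3.] $(M,T)\models\Sel([y_{2i+1}],\tuple{y_0,\ldots,y_{2i}},b_i)$ for all $i\in\omega$.
\end{enumerate}
\end{theorem}

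\begin{proof}
Given a formula $B(u,v)$, let $L(u,v)$ say that $v$ is the least element satisfying $B(u,v)$. Let $U(u)$ say that $u$ is a strictly decreasing sequence and $L(u{\restriction}i,(u)_i)$ holds for all $i<\lh(u)$. By the diagonal lemma, choose a $\Sigma_n$ formula $B(u,v)$ which is equivalent in $Q$ to the following statement:
\begin{quote}
$v=\tuple{z,\qcr{\sigma},d}$, where $\sigma$ is a $\Sigma_n$ formula, $\Sat_n(\qcr{\sigma},\tuple{u,v})$ holds, and $d$ is a $Q$-proof of $\forall u,v\,\bigl(U(u)\wedge\sigma(u,v)\rightarrow\neg L(u,v)\bigr)$.
\end{quote}
Notice that $U$ and $L$ are only mentioned here, so their complexity is irrelevant. In any model of $Q$ and for any $a$ satisfying $U$, we have:
\begin{itemize}
\item[(i)] $B(a,v)$ fails for all standard $v$.
\item[(ii)] Suppose that $\sigma\in\Sigma_n$, $z\in\omega$, and $\sigma(a,v)$ holds for all standard $v$ with $[v]=z$. Then $Q+\exists u,v\,\bigl(U(u)\wedge\sigma(u,v)\wedge L(u,v)\bigr)$ is consistent.
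\end{itemize}
Indeed, if (i) failed, some standard $v=\tuple{z,\qcr{\sigma},d}$ would satisfy $L(a,v)$. Then $\sigma(a,v)$ holds and $d$ is a genuine proof, so $L(a,v)$ fails. If (ii) failed, an inconsistency proof would give $d$ such that $\tuple{z,\qcr{\sigma},d}$ violates (i).

We also need to find witnesses inside $M$. Let $\phi(x,\bar a)$ be any formula of the language of $Q$, with parameters $\bar a\in M$.
\begin{itemize}
\item[(iii)] If $Q+\ElDiag(M)+\exists x\,\phi(x,\bar a)$ is consistent, then for some $b\in M$ so is $Q+\ElDiag(M)+\phi(b,\bar a)$.
\end{itemize}
To see this, consider the arithmetical consequences $\psi(x,\bar y)$ of $Q+\phi(x,\bar y)$. The formulae $\psi(x,\bar a)$ form a recursively enumerable type which is finitely satisfiable in $M$. By compactness, any realisation $b$ of this type works.

A \df{condition} is a pair $(a,p)$, where $a\in M$ is a sequence of standard length and $p$ is a $\Sigma_n$ sentence with parameters from $M$, such that
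\[
\Gamma(a,p):=Q+\ElDiag(M)+U(a)+p
\]
is consistent. We extend a condition by appending entries to $a$ and conjuncts to $p$. The empty sequence with $0=0$ is a condition. By (i), all entries of a condition are nonstandard. We claim that any condition $(a,p)$ can be extended in each of the following ways.
\begin{itemize}
\item[(a)] Given a $\Pi_{n-1}$ formula $\pi(\bar x)$ with parameters such that $\Gamma(a,p)+\exists\bar x\,\pi$ is consistent, add a conjunct $\pi(\bar b)$ for some $\bar b\in M$.
\item[(b)] Given $\varepsilon\in\{0,1\}$ and a nonstandard $c$, append an entry $v<c$ with $[v]=\varepsilon$.
\item[(c)] Under the assumptions of the ``moreover'' part, given $c\in M$, append an entry $v$ and add the conjunct $\Sel([v],a,c)$.
\end{itemize}
Step (a) follows from (iii). In (b), we may assume that $c$ is below all entries of $a$, and we let $\rho(u,v,x)$ be $v<x\wedge[v]=\varepsilon$. In (c), we let $\rho(u,v,x)$ say that $v$ is below all entries of $u$ and $\Sel([v],u,x)$ holds. By (iii), in both cases it suffices to show that
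\[
\Gamma(a,p)+\exists v\,\bigl(L(a,v)\wedge\rho(a,v,c)\bigr)
\]
is consistent. Suppose it is not. Conjoin $p$ with a suitable finite part of the diagram and quantify out the parameters other than $a$ and $c$. This gives a parameter-free $\Sigma_n$ formula $\tau(u,x)$ such that $\Gamma(a,p)\vdash\tau(a,c)$ and
\[
Q\vdash\forall u,v\,\bigl(U(u)\wedge\sigma(u,v)\rightarrow\neg L(u,v)\bigr),
\]
where $\sigma(u,v):=\exists x\,(\tau(u,x)\wedge\rho(u,v,x))$. Work in a model of $\Gamma(a,p)$. In case (b), $\sigma(a,v)$ holds for every standard $v$ with $[v]=\varepsilon$, as witnessed by $c$. In case (c), it holds for every standard $v$ with $[v]=\qcr{\tau}$, as witnessed by the selected solution of $\tau(a,x)$. This contradicts (ii) and proves the claim.

Now build an $\omega$-chain of conditions. Consider every $\Pi_{n-1}$ formula with parameters at some stage, and apply (a) to it if possible. Choose the entries $y_{2i}$ by (b), so that they encode $X$ and are coinitial in $M\setminus\omega$. Choose the entries $y_{2i+1}$ by (c) with $c=b_i$ in the ``moreover'' part, and by (b) otherwise.

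The union of the theories $\Gamma(a,p)$ along the chain has a model $(N,T')$, where $M\preceq N$. Put $T=T'\cap M$. By (a) and the Tarski--Vaught argument, $(M,T)$ is a $\Sigma_n$-elementary substructure of $(N,T')$. Hence it satisfies $Q$ and all the conjuncts we have added. Since $L$ is a conjunction of a $\Sigma_n$ and a $\Pi_n$ formula, $U(\tuple{y_0,\ldots,y_{i-1}})$ holds in $(M,T)$ for all $i\in\omega$.

Conversely, suppose that $(M,T)\models U(u)$. Least elements are unique, so $(u)_i=y_i$ for all standard $i<\lh(u)$. If $\lh(u)$ were nonstandard, then $y_i\geq\lfloor\lh(u)/2\rfloor$ for all $i\in\omega$, because $u$ is strictly decreasing. This contradicts coinitiality.
\end{proof}

\section{Theories of truth and definability}

In this section, $P$ is a finite extension of $\CT^-$ and $M\models\PA$ is a countable recursively saturated model such that $P+\Th(M)$ is consistent. The last assumption is automatic if $P$ is conservative over $\PA$.

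\begin{theorem}\label{th_reals}
Every subset of $\omega$, and more generally every $\Aut(M)$-invariant subset of $M$, is definable without parameters in some expansion $(M,T)\models P$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th_universal} to $Q=P$. In the resulting model, $\omega$ is the set of lengths of the sequences satisfying $U$. The map $i\mapsto y_i$ is definable, and hence so is $X$.

By Theorem~\ref{th_saturation}, a nonempty invariant set $A$ consists of the realisations of countably many arithmetical types $p_0,p_1,\ldots$ Take $X=\set{\tuple{i,\qcr{\phi}}}{\phi\in p_i}$. Then $x\in A$ iff there is $i\in\omega$ such that $T(\phi(\num{x}))$ holds whenever $\tuple{i,\qcr{\phi}}\in X$.
\end{proof}

In particular, for any $A\subseteq M$, an isomorphic copy of $(M,A)$ is definable on $\omega$ in some expansion of $M$ to $P$. What remains is to define an isomorphism between this copy and the original. The next theorem says when this can be done.

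\begin{theorem}\label{th_criterion}
The following conditions are equivalent.
\begin{enumerate}
\item Every subset of $M$ is definable without parameters in some expansion $(M,T)\models P$.
\item For some $k$, the theory $P+\Th(M)$ has a model in which every element is defined by a parameter-free $\Sigma_k$ formula.
\item For some $n\geq1$ such that the axioms of $P$ are $\Pi_{n+1}$, the theory $P+\Th(M)$ has a model with a $\Sigma_n$-selector.
\item There is a single formula such that every function $\omega\to M$ is defined by this formula in some expansion $(M,T)\models P$.
\end{enumerate}
In particular, the first condition depends only on $P$ and $\Th(M)$.
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, enumerate $M$ as $(a_i)_{i\in\omega}$ and apply (1) to the set of pairs $\tuple{i,a_i}$. The elements $a_i$ are then defined by numerical instances of one formula.

For $(2)\Rightarrow(3)$, work in the given model. Let $f(i)$ be the unique $y$ with $\Sat_k(i,\tuple{y})$, if there is one. The graph of $f$ is both $\Sigma_{k+1}$ and $\Pi_{k+1}$, and every element is $f(i)$ for a standard $i$. Take $n\geq k+3$ large enough for $P$, and write $\Sat_n(z,\tuple{u,x})$ as $\exists w\,\pi(z,u,x,w)$ with $\pi\in\Pi_{n-1}$. Call $i$ a \df{candidate} for $z,u$ if $f(i)$ is a pair $\tuple{x,w}$ satisfying $\pi(z,u,x,w)$. This is a $\Pi_{n-1}$ condition, so we can write it as $\forall r\,\rho(z,u,i,r)$ with $\rho\in\Sigma_{n-2}$. Let $\Sel(z,u,x)$ be the $\Sigma_n$ formula
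\[
\exists i,w,t\ \Bigl(f(i)=\tuple{x,w}\wedge\forall r\,\rho(z,u,i,r)\wedge\forall j<i\ \neg\rho(z,u,j,(t)_j)\Bigr).
\]
A witness $i$ has to be the least candidate, so $x$ is unique. If $\exists x\,\Sat_n(z,\tuple{u,x})$ holds, there is a standard candidate and hence a least one. The finitely many counterexamples for smaller numbers can be collected into a sequence $t$. Thus $\Sel$ is a selector.

For $(3)\Rightarrow(4)$, apply Theorem~\ref{th_universal} to $P$ extended with the sentence stating that $\Sel$ is a $\Sigma_n$-selector. Clauses 1 and 3 of that theorem give a fixed definition of $i\mapsto b_i$.

For $(4)\Rightarrow(1)$, let the function enumerate the graph of the characteristic function of the given set.
\end{proof}

\begin{corollary}
These conditions hold whenever $P+\Th(M)$ is consistent with full induction for the language with $T$. In particular, they hold if $P$ is true of the standard truth predicate and $M\models\Th(\mathbb{N})$.
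\end{corollary}

\begin{proof}
Repeat the proof of $(2)\Rightarrow(3)$ with $f$ the identity. The least candidate and the sequence $t$ now exist by induction.
\end{proof}

We next show that the conditions can fail for a conservative $P$, even if parameters are allowed. Let
\[
\delta_0(v):=\forall w\,(w=v),\qquad\delta_{d+1}(v):=\forall w\,\delta_d(v).
\]
For a set $F$, write $F_e=\set{(x,y)}{\tuple{e,x,y}\in F}$. Let $\Sym$ be the sentence saying that for some $c$, the set $F=\set{x}{T(\delta_c(\num{x}))}$ has the following properties:
\begin{itemize}
\item Every $F_e$ is a permutation of the universe which preserves the arithmetical operations and $T$.
\item For every $a$, there is $e$ such that $F_e$ fixes $a$ and is not the identity.
\end{itemize}

\begin{theorem}\label{th_counterexample}
The theory $\CT^-+\Sym$ is conservative over $\PA$. Every countable model $M\models\PA$ has a subset which is not definable, even with parameters, in any expansion $(M,T)\models\CT^-+\Sym$.
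\end{theorem}

The proof rests on the following lemma, which we prove in Section~\ref{sec_constructions}.

\begin{lemma}\label{lem_ev}
Let $N_0\models\PA$, let $c\in N_0$ be nonstandard, and let $F\subseteq N_0$ be such that each $F_e$ is an automorphism of $(N_0,F,c)$. Then there are $(N,F^N)\succeq(N_0,F)$ and a truth class $T$ on $N$ such that $F^N=\set{x}{T(\delta_c(\num{x}))}$ and $T$ is preserved by $F^N_e$ for all $e\in N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th_counterexample}]
Fix a completion of $\PA$. Take its model $N_0$ generated by order indiscernibles indexed by $\omega\times\mathbb{Z}$, ordered lexicographically. Let $c$ be an indiscernible from the block $\{0\}\times\mathbb{Z}$. For $e\in\omega$, let $F_e$ be the automorphism which shifts the block $\{e+1\}\times\mathbb{Z}$ by one and fixes the other blocks. For nonstandard $e$, let $F_e$ be the identity.

These automorphisms commute with one another, fix $c$, and fix $\omega$ pointwise. So each of them preserves $F$. Every element of $N_0$ is definable from finitely many indiscernibles, and is therefore fixed by a nontrivial $F_e$. This passes to elementary extensions of $(N_0,F)$, so Lemma~\ref{lem_ev} gives a model of $\CT^-+\Sym$ satisfying our completion. Conservativity follows.

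For the second claim, enumerate $M$ as $(a_i)_{i\in\omega}$ and let $A=\set{\tuple{i,a_i}}{i\in\omega}$. The only automorphism of $M$ which preserves $A$ is the identity. In a model of $\Sym$, every set definable with parameters is preserved by a nontrivial automorphism.
\end{proof}

\begin{remark}
Restricting the question to sound theories does not help. The theory $\CT^-+(\neg\Con_{\PA}\rightarrow\Sym)$ is conservative and true of the standard truth predicate, and it is a counterexample for every $M\models\neg\Con_{\PA}$.
\end{remark}

\section{Truth classes and automorphisms}

\subsection{Invariant classes}

A set which is a union of types need not be definable. The standard cut and the set of true standard sentences are two examples. We show that this cannot happen for a truth class. We stress that nothing is assumed about the saturation of the pair $(\MM,T)$.

\begin{theorem}\label{th_automatic}
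Let $\MM$ be a recursively saturated expansion of $M\models\PA$ to a finite language, of any cardinality, and let $T$ be a truth class on $M$. Suppose that any two sentences with the same type in $\MM$ have the same truth value. Then $T$ is definable in $\MM$ without parameters.
\end{theorem}

It is known that the truth values of the first $\omega$ entries of a coded sequence of sentences form a coded set \cite{smith,aql}. We need to single out one code by a formula. The construction is in the spirit of the proofs of Lachlan's theorem in \cite{lachlan,kw}.

\begin{lemma}\label{lem_code}
There is an arithmetically definable map which assigns to each sequence of sentences $s$ a formula $\gamma_s(x)$ such that, for any truth class $T$, exactly one $e$ satisfies $T(\gamma_s(\num{e}))$. For this $e$ and all standard $n<\lh(s)$, we have $n\in e$ iff $(s)_n\in T$.
\end{lemma}

\begin{proof}
For a formula $\gamma(x)$, let $\gamma^*(y)$ say that either $y$ is the unique solution of $\gamma$, or $\gamma$ has no unique solution and $y=0$.\footnote{To avoid renaming variables, we always express $\gamma(y)$ as $\exists x\,(x=y\wedge\gamma(x))$.} According to $T$, the formula $\gamma^*$ has exactly one solution. Let $\gamma_{s,\lh(s)}$ be $x=0$, and define by downward recursion in $M$
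\[
\gamma_{s,n}(x):=\exists y\,\Bigl(\gamma^*_{s,n+1}(y)\wedge\bigl(((s)_n\wedge x=2y+1)\vee(\neg(s)_n\wedge x=2y)\bigr)\Bigr).
\]
Each $\gamma_{s,n}$ has exactly one solution $e_n$. Consequently, $e_n=2e_{n+1}+1$ if $(s)_n\in T$, and $e_n=2e_{n+1}$ otherwise. Take $\gamma_s=\gamma_{s,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_automatic}]
All types and definitions below refer to $\MM$. For a sequence of sentences $s$ of nonstandard length, let $X_s=\set{n\in\omega}{(s)_n\in T}$. We first observe that
\begin{equation}\label{eq_computable}
X_s\textnormal{ is computable from }\tp(s).
\end{equation}
Let $e$ be as in Lemma~\ref{lem_code}. If $\tp(s,e')=\tp(s,e)$, then $\gamma_s(\num{e'})$ and $\gamma_s(\num{e})$ have the same type, so both are true and $e'=e$. By recursive saturation, the unique realisation of a type over $s$ is definable from $s$. Hence the standard digits of $e$ can be read off from $\tp(s)$.

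By recursive saturation, fix a sequence of sentences $r$ of nonstandard length with the following \df{density} property: every parameter-free formula satisfied by some sentence is satisfied by some $(r)_n$ with $n\in\omega$. The main step is this claim.
\begin{quote}
Every sentence $\phi$ satisfies a parameter-free formula $\rho_\phi$ such that all sentences satisfying $\rho_\phi$ have the same truth value as $\phi$.
\end{quote}
It suffices to find, for every $\phi$, a formula $\rho_\phi$ which works for the sentences $(r)_n$, $n\in\omega$. Indeed, if $\psi$ satisfies $\rho_\phi$, then some $(r)_n$ satisfies $\rho_\phi\wedge\rho_\psi$, so $\phi$ and $\psi$ have the same truth value.

Suppose that there is no such formula for $\phi$. Let $p=\tp(\phi)$ and $Z=\tp(r,\phi)\in\SSy(M)$. By \eqref{eq_computable}, $Z$ computes $X_r$. Searching through the entries of $r$, it therefore computes a sequence $(p_j)_{j\in\omega}$ of types of sentences with the truth value opposite to that of $\phi$, such that $p_j$ agrees with $p$ on the formulae with codes at most $j$. Enumerate the Turing jump $Z'$ in stages, and let
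\[
q_n=\begin{cases}p_j&\textnormal{if $n$ enters $Z'$ at stage $j$,}\\ p&\textnormal{if $n\notin Z'$.}\end{cases}
\]
The types $q_n$ are uniformly computable from $Z$. To decide the formula with code $i$, we run the enumeration for $i$ stages and consult $p$ if $n$ has not appeared.

Consider the partial type in a variable $s$ which contains $\Th(\MM)$ and says that $s$ is a sequence of sentences and that, for every $n\in\omega$, $\lh(s)>n$ and $(s)_n$ realises $q_n$. It is consistent and computable from $Z$. It has a completion $q\in\SSy(M)$ which does not compute $Z'$. Indeed, if $Z'\notin\SSy(M)$, any completion in $\SSy(M)$ will do. If $Z'\in\SSy(M)$, the Low Basis Theorem \cite{js} gives a completion $q$ with $(q\oplus Z)'\leq_T Z'$, and this $q$ is as required. By Theorem~\ref{th_saturation}, $q$ is realised by some $s$. Since truth values depend only on types, $X_s$ is $Z'$ or its complement. This contradicts \eqref{eq_computable} and proves the claim.

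It remains to pass from local definitions to a global one. Let $e_r$ be the solution of $\gamma_r$. Applying the claim to the true sentence $\gamma_r(\num{e_r})$, we obtain a parameter-free formula $\rho(s,e)$, satisfied by $(r,e_r)$, which implies that $s$ is a sequence of sentences and $\gamma_s(\num{e})\in T$. Put
\begin{align*}
W(n,x,s,e)&:=\rho(s,e)\wedge n<\lh(s)\wedge(s)_n=x,\\
D(x)&:=\exists n,s,e\,\bigl(W(n,x,s,e)\wedge n\in e\wedge\forall m<n\,\forall s',e'\,\neg W(m,x,s',e')\bigr).
\end{align*}
If $x=(r)_k$ with $k\in\omega$, then there is a least $n$ such that $W(n,x,s,e)$ holds for some $s,e$, and $n\leq k$. As $n$ is standard, Lemma~\ref{lem_code} shows that for all such $s,e$ we have $n\in e$ iff $x\in T$. So $D$ agrees with $T$ on the sentences $(r)_k$. Given any sentence $\phi$, density yields $(r)_k$ which satisfies $\rho_\phi$ and agrees with $\phi$ on $D$. Hence $D(\phi)$ holds iff $\phi\in T$.
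\end{proof}

\begin{corollary}\label{cor_galois}
Let $\MM$ be a recursively saturated expansion of $M\models\PA$ to a finite language and let $T$ be a truth class on $M$. If $T$ is definable in $\MM$ by a formula of $\mathcal{L}_{\infty\omega}$, then it is first-order definable. If $\MM$ is countable, then $\Aut(\MM)\subseteq\Aut(M,T)$ iff $T$ is definable in $\MM$ without parameters.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th_automatic} with the second clause of Theorem~\ref{th_saturation}.
\end{proof}

Thus, if the automorphisms of a countable recursively saturated \emph{inductive} expansion preserve a truth class, that class is inductive as well. We also see that there is no equivariant passage from partial classes to full ones.

\begin{corollary}
Let $S$ be an inductive partial truth class of depth $c$ on a countable model $M$, with $(M,S)$ recursively saturated. Then no truth class on $M$ is preserved by $\Aut(M,S)$.
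\end{corollary}

\begin{proof}
Such a class $T$ would be definable in $(M,S)$, so $(M,S,T)$ would satisfy full induction. Let $\Tr_c(x)$ be the formula, in the sense of $M$, obtained by unfolding the compositional clauses $c$ times. By induction, $T(\Tr_c(\num{x}))$ holds iff $x\in S$. Substituting $\Tr_c$ for $S$ in standard formulae and applying $T$, we define in $(M,S)$ the satisfaction relation of $(M,S)$. This contradicts Tarski's theorem.
\end{proof}

\subsection{Automorphism groups}

Although the position of $\Aut(M,T)$ inside $\Aut(M)$ is restricted, its isomorphism type is as arbitrary as the ordering of $M$ allows.

\begin{theorem}\label{th_groups}
Let $M\models\PA$ be countable and recursively saturated. A topological group is isomorphic to $\Aut(M,T)$ for some truth class $T$ on $M$ if and only if it is isomorphic to a closed subgroup of $\Aut(\QQ,<)$.
\end{theorem}

We will present $M$ as an extension of a copy of itself, of the following kind.

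\begin{definition}
An elementary extension $N$ of a nonstandard model $K$ is \df{narrow} if for every $b\in N$ and every nonstandard $d\in K$, there is a $K$-finite set $F$ with $|F|<d$ and $b\in F^N$. Notice that narrow extensions are cofinal.
\end{definition}

\begin{lemma}\label{lem_narrow}
Let $K\models\PA$ be countable and nonstandard, and let $A$ be a countable ordered structure. Then $K$ has a countable narrow extension $N$ such that $\SSy(N)=\SSy(K)$ and $\Aut(N/K)$ is topologically isomorphic to $\Aut(A)$.
\end{lemma}

\begin{proof}
Call a $K$-finite ordered structure \df{large} if every standard finite ordered structure embeds in it. Large structures exist by overspill. Suppose that $D$ is large, $f:K^k\to K$ is definable with parameters, and $d$ is nonstandard. For each standard $r$, Theorem~\ref{th_ramsey} gives a substructure $D'\subseteq D$ of size less than $d$ such that:
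\begin{itemize}
\item All ordered structures of size at most $r$ embed in $D'$.
\item For tuples $\bar x$ from $D'$, the value $f(\bar x)\bmod 2^r$ depends only on the quantifier-free type of $\bar x$.
\end{itemize}
By overspill, there is such a $D'$ for a nonstandard $r$, and it is large. Build a chain $D_0\supseteq D_1\supseteq\ldots$ of large structures, dealing in this way with every pair $f,d$.

For a tuple $\bar a$ from $A$, let $p_{\bar a}$ consist of the formulae over $K$ which, for some $j$, hold of all tuples from $D_j$ with the quantifier-free type of $\bar a$. These types are complete, since we have dealt with all characteristic functions. They are jointly realisable, since each finite part of $A$ embeds in each $D_j$. Let $N\succeq K$ be generated over $K$ by elements $b_a$, $a\in A$, such that each $b_{\bar a}$ realises $p_{\bar a}$. The map $a\mapsto b_a$ embeds $A$ in every $D_j^N$.

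Each element of $N$ has the form $f(b_{\bar a})$. It lies in the extension to $N$ of $f[D_j^k]$, a set of size at most $|D_j|^k$, so $N$ is narrow. Its residue modulo $2^r$ belongs to $K$ for some nonstandard $r$, so $\SSy(N)=\SSy(K)$.

We check that $\bigcap_jD_j^N=\set{b_a}{a\in A}$. Suppose that $b=f(b_{\bar a})$ lies in this intersection and is not an entry of $b_{\bar a}$. Choose $j$ such that on $D_j$, the truth of $f(\bar x)=y$ depends only on the quantifier-free type of $(\bar x,y)$. By elementarity, it is true for the type of $(b_{\bar a},b)$. There is a finite ordered structure containing $\bar x$ and two distinct points $y,y'$ such that both $(\bar x,y)$ and $(\bar x,y')$ have this type. Embedding it in $D_j$, we obtain two values of $f(\bar x)$, a contradiction.

Hence every element of $\Aut(N/K)$ induces an automorphism of $A$ and is determined by it. Every automorphism of $A$ arises in this way, since $p_{\bar a}$ depends only on the quantifier-free type of $\bar a$. This isomorphism is a homeomorphism, because each element of $N$ is definable over $K$ from finitely many $b_a$.
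\end{proof}

The second ingredient is proved in Section~\ref{sec_constructions}.

\begin{lemma}\label{lem_truncation}
Let $K\models\PA$ be countable and recursively saturated, and let $N$ be a countable narrow extension of $K$. Then there is a truth class $T$ on $N$ with $\Aut(N,T)=\Aut(N/K)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th_groups}]
The group $\Aut(M,T)$ acts on the first coordinate of the lexicographic order $M\times\QQ$. This identifies it with a closed subgroup of $\Aut(\QQ,<)$.

Conversely, let $G$ be a closed subgroup of $\Aut(\QQ,<)$. Number the $G$-orbits of nonempty finite sequences of rationals, and let $o(t)$ be the number of the orbit of $t$. Let $A$ consist of the pairs $(t,j)$ with $j\leq o(t)$, ordered lexicographically. Its three binary relations join $(t,j)$ to $(t,j+1)$, $(t^\frown q,0)$ to $(t,0)$, and $(t,0)$ to $(\tuple{q},0)$ where $q$ is the last entry of $t$. An automorphism of $A$ is induced by an order automorphism of $\QQ$ which preserves every $G$-orbit of sequences. Since $G$ is closed, $\Aut(A)\cong G$.

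Apply Lemmas~\ref{lem_narrow} and~\ref{lem_truncation} with $K=M$. We obtain $(N,T)\models\CT^-$ with $\Aut(N,T)\cong G$. By Theorem~\ref{th_lachlan}, $N$ is recursively saturated. It has the same theory and standard system as $M$, so $N\cong M$.
\end{proof}

\begin{corollary}
Let $M\models\PA$ be countable and recursively saturated. The countable groups of the form $\Aut(M,T)$ are, up to isomorphism, exactly the countable left-orderable groups. Moreover, there is a truth class $T$ with $\Aut(M,T)\cong\Aut(M)$.
\end{corollary}

\begin{proof}
Subgroups of $\Aut(\QQ,<)$ are left-orderable. A countable left-ordered group $G$ acts on $G\times\QQ$ as a closed group of order automorphisms, and $\Aut(M)$ acts in the same way on $M\times\QQ$.
\end{proof}

Our results do not describe the groups $\Aut(M,T)$ up to conjugacy in $\Aut(M)$. We leave open even the following case.

\begin{question}
Suppose that an automorphism of a countable model of $\PA$ preserves an inductive partial truth class of nonstandard depth. Must it preserve a full truth class?
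\end{question}

\section{Equivariant constructions of truth classes}\label{sec_constructions}

It remains to prove Lemmas~\ref{lem_ev} and~\ref{lem_truncation}. As in \cite{wcislo}, we take care of regularity by working with templates.

\begin{definition}
The \df{template} $\widehat\phi$ of a sentence $\phi$ is obtained by replacing the occurrences of maximal closed terms, from left to right, with distinct markers $p_0,p_1,\ldots$ We write $\val(\phi)$ for the sequence of values of these terms. For a template $\theta$ and a sequence $\alpha$ of the appropriate length, $\theta[\alpha]$ is the sentence obtained by replacing the markers with the corresponding numerals. The \df{children} of $\theta$ are the templates of the sentences on the right-hand side of the compositional axiom for $\theta[\alpha]$.
\end{definition}

The children depend neither on $\alpha$ nor on the numeral substituted for a quantified variable. So a template has at most two children, and they have smaller depth.

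Consider a binary relation $Y$, viewed as a family of sets $Y_\theta$ indexed by templates, and let
\[
T_Y=\set{\phi}{\val(\phi)\in Y_{\widehat\phi}}.
\]
Let $\Phi_\theta(Y)$ be the set of $\alpha$ such that the right-hand side of the compositional axiom for $\theta[\alpha]$ holds of $T_Y$. This set is uniformly first-order definable from $\theta$ and the sets $Y_{\theta'}$ for the children $\theta'$ of $\theta$. We say that $Y$ is \df{correct at} $\theta$ if $Y_\theta=\Phi_\theta(Y)$. If $Y$ is correct at every template, then $T_Y$ is a truth class.

We identify $\delta_d$ with the template of $\delta_d(0)$, and a sequence of length one with its entry. Thus $\Phi_{\delta_{d+1}}(Y)=Y_{\delta_d}$. Also, $\Phi_{\delta_0}(Y)=\emptyset$ whenever $Y$ is correct at the atomic child of $\delta_0$.

\begin{proof}[Proof of Lemma~\ref{lem_ev}]
We build an elementary chain of structures $(N_k,F)$, using the same letter for all extensions of $F$, together with relations $Y^k$ on $N_k$. Let $D_0=\set{\delta_{c-j}}{j\in\omega}$ and let $D_{k+1}$ be the set of all templates of $N_k$. Each $D_k$ is closed under children. We require that:
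\begin{itemize}
\item $Y^k$ is preserved by $F_e$ for all $e\in N_k$, and $Y^k_{\delta_c}=F$.
\item $Y^k$ is correct at every $\theta\in D_k$.
\item $Y^{k+1}_\theta\cap N_k=Y^k_\theta$ for every $\theta\in D_k$.
\end{itemize}
To begin, let $Y^0_{\delta_d}=F$ for all $d$, and let the other sets $Y^0_\theta$ be empty.

The requirements for $Y^{k+1}$, together with $\ElDiag(N_k,F)$, form a first-order theory with constants from $N_k$. We satisfy any finite part of it in $N_k$ itself. Let $G$ be the group generated by the maps $F_e$, $e\in N_k$. By invariance, $Y^k$ is correct on all $G$-orbits of templates which meet $D_k$, and the union of these orbits is closed under children. We leave $Y^k$ unchanged there. It remains to secure correctness on finitely many other orbits.

Write $O\to O'$ if some member of the orbit $O$ has a child in the orbit $O'$. In that case every member of $O$ does. This relation has no cycles. Otherwise, there would be a template $\theta$ and $g\in G$ such that $g(\theta)$ is reached from $\theta$ by a positive standard number of passages to a child. Then $g(\theta)$ is definable from $\theta$ and has the same type. By Theorem~\ref{th_ehrenfeucht}, $g(\theta)=\theta$, although $g(\theta)$ has smaller depth.

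So we can list the orbits in question as $O_1,\ldots,O_m$, with $O_i\to O_j$ only if $j<i$. Starting from $Y=Y^k$, for $i=1,\ldots,m$ replace $Y_\theta$ with $\Phi_\theta(Y)$ for all $\theta\in O_i$. Each step preserves $G$-invariance and the correctness already achieved. Compactness now gives $N_{k+1}$ and $Y^{k+1}$.

Let $N=\bigcup_kN_k$ and $Y_\theta=\bigcup\set{Y^k_\theta}{\theta\in D_k}$. Then $Y_\theta\cap N_k=Y^k_\theta$ whenever $\theta\in D_k$. Every witness or counterexample to a quantifier clause lies in some $N_k$, so $Y$ is correct at all templates. It is preserved by every $F_e$, and $Y_{\delta_c}=F$. Hence $T_Y$ is as required.
\end{proof}

In the second construction, the model cannot be changed. Instead, we evaluate deep formulae by translating them into shallow ones. Narrowness allows us to do this using only parameters from $K$.

\begin{proof}[Proof of Lemma~\ref{lem_truncation}]
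Fix an inductive partial truth class $S$ on $K$ of nonstandard depth $c$. Let $(K,S)\preceq(N,S^N)$ be given by Theorem~\ref{th_cofinal}. By uniqueness, $S^N$ is preserved by $\Aut(N/K)$. Enumerate $K$ as $(k_n)_{n\in\omega}$ and the templates of $N$ as $(\theta_n)_{n\in\omega}$.

We work in $(K,S)$. A \df{chart} is a $K$-finite function $\tau$ which assigns to templates formulae in the variable $x$, of depth at most $c$. Let $Y^\tau_\theta$ be the set defined by $\tau(\theta)$ according to $S$. We call $\tau$ correct at $\theta$ if $\theta$ and its children lie in $\dom(\tau)$ and $Y^\tau$ is correct at $\theta$. Given formulae of depth at most $m$ for the children of $\theta$, we can write down, definably in $K$, a formula of depth at most $m+C$ which defines $\Phi_\theta(Y^\tau)$, provided that $m+C\leq c$. Here $C$ is a positive standard constant, since the numeral for $\theta$ does not contribute to the depth.

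For a $K$-finite set of templates $E$, let $B(E,r)$ be the set of templates reachable from $E$ by at most $r$ passages to a child. It has at most $|E|\cdot2^{r+1}$ elements. Starting with empty $E_0$ and $\tau_0$, we construct $K$-finite sets $E_n$ and charts $\tau_n$ such that:
\begin{enumerate}
\item $\tau_n$ is correct on $B(E_n,r)$ for some nonstandard $r$.
\item The values of $\tau_n$ have depth at most $m$, for some $m$ with $c-m$ nonstandard.
\item $\tau_n$ is correct at the atomic templates in its domain, and $Y^{\tau_n}_{\delta_d}\subseteq\set{\tuple{i,k_i}}{i<n}$ for every $\delta_d$ in its domain.
\item $E_n\subseteq E_{n+1}$, and $\tau_{n+1}$ agrees with $\tau_n$ on $E_n$.
\item $\theta_n\in E_{n+1}^N$, and $Y^{\tau_{n+1}}_{\delta_d}=\{\tuple{n,k_n}\}$ for some $\delta_d\in E_{n+1}$.
\end{enumerate}

Suppose that $E=E_n$ and $\tau=\tau_n$ are given, with $r$ and $m$ as above. By overspill, choose a nonstandard $t$ so small that $h:=t\cdot2^{t+2}$ satisfies
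\[
h<r/2\qquad\textnormal{and}\qquad C(h+1)<(c-m)/2.
\]
By narrowness, take a $K$-finite set of templates $F$ with $|F|<t$ and $\theta_n\in F^N$. Then $H:=B(F,t+1)$ has fewer than $h$ elements. The sets $B(E,j)\setminus B(E,j-1)$ for $r/2\leq j\leq r$ are pairwise disjoint, so one of them misses $H$. Fix such a $j$.

Define a chart $\tau'$ on $B(E,j)\cup H$. On $B(E,j)$, it agrees with $\tau$. On the rest of $H$, proceed by recursion on depth. If all children of $\theta$ lie in $H$, let $\tau'(\theta)$ be the formula for $\Phi_\theta(Y^{\tau'})$. Otherwise, let it be $x\neq x$. All depths are bounded by $m+C(h+1)$, so clause 2 is preserved.

The chart $\tau'$ is correct on $B(E,j-1)$, because nothing has changed for these templates or their children. It is also correct at every $\theta\in B(F,t)$. If $\theta\notin B(E,j)$, this holds by definition. If $\theta\in B(E,j)$, then $\theta\in B(E,j-1)$ by the choice of $j$. Clause 3 is preserved by induction in $(K,S)$, since each newly treated $\delta_d$ receives either the empty set or the set of $\delta_{d-1}$.

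Finally, choose $d$ such that $d-t-1$ exceeds the depths of all templates in $\dom(\tau')$. Obtain $\tau_{n+1}$ from $\tau'$ by assigning to each of $\delta_d,\delta_{d-1},\ldots,\delta_{d-t-1}$ the atomic formula which defines $\{\tuple{n,k_n}\}$. Let $E_{n+1}=E\cup F\cup\{\delta_d\}$. All five clauses hold, the first one with radius $\min(t,j-1)$.

Now pass to $(N,S^N)$. Every template $\theta$ of $N$ lies in $E_n^N$ for all large $n$, and the formula $\tau_n^N(\theta)$ is the same for all such $n$. Let $Y_\theta$ be the set it defines according to $S^N$. By clause 1 and elementarity, $Y$ is correct at every template, so $T=T_Y$ is a truth class on $N$. Every element of $\Aut(N/K)$ preserves $S^N$, the sets $E_n^N$, and the charts $\tau_n^N$. Hence it preserves $T$. On the other hand, clauses 3 and 5 give
\[
\set{x\in N}{\exists d\ T(\delta_d(\num{x}))}=\set{\tuple{i,k_i}}{i\in\omega}.
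\]
So every element of $K$ is definable in $(N,T)$ without parameters, and $\Aut(N,T)=\Aut(N/K)$.
\end{proof}

\end{document}
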